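\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\del}{\partial}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\fr}{\operatorname{fr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Smooth ambient metrics and unique continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that unique continuation fails for the Einstein equations in higher signature. For all $p,q\ge2$, the flat conformal structure of signature $(p,q)$ locally has a smooth Ricci-flat ambient metric that agrees with the flat one to infinite order along the null cone, and yet is not flat near any point of the cone. Hence a smooth Poincar\'e-Einstein metric is not determined by its full Fefferman-Graham expansion. We also find smooth Ricci-flat metrics that are flat on one side of a non-null hyperplane and are not flat near any point of it. The metrics are convergent superpositions of infinitely many nilpotent waves, for each of which the Einstein equations are linear to leading order.
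\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g_0)$ be a semi-Riemannian manifold of signature $(p,q)$ and dimension $n=p+q$, and let $g(\varrho)$ be a smooth family of metrics on $M$ with $g(0)=g_0$. The metric
\begin{equation}\label{amb}
\tilde g=2\,dt\,d(\varrho t)+t^2g(\varrho),\qquad t>0,
\end{equation}
will be called an \emph{ambient metric} for $g_0$ if it is Ricci-flat. For $\varrho<0$ the substitution $\varrho=-r^2/2$, $s=rt$ turns it into the cone $-ds^2+s^2g_+$ over
\begin{equation}\label{pe}
g_+=r^{-2}\big(dr^2+g(-r^2/2)\big).
\end{equation}
On this side, therefore, $\tilde g$ is Ricci-flat precisely when $Ric(g_+)=-ng_+$, that is, when $g_+$ is a \emph{Poincar\'e-Einstein metric}. It is flat precisely when $g_+$ has constant curvature $-1$.

Fefferman and Graham \cite{FG} determined, in every signature, all formal power series that solve these equations. For a smooth ambient metric the series is fixed by $g_0$ and, if $n$ is even, by one further coefficient. This leads to the \emph{unique continuation problem}: does the series determine the Einstein metric near $\varrho=0$, up to diffeomorphism? There is also an interior version: is a smooth Einstein metric determined, near a non-null hypersurface, by its restriction to one side?

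In Riemannian signature the answers are positive. In the interior this follows from analyticity \cite{DK}, and at conformal infinity it was proved by Biquard \cite{Biq}, see also Anderson and Herzlich \cite{AH}. In indefinite signature, apart from the hyperbolic Cauchy problem, the known results need further hypotheses. Chru\'sciel and Delay \cite{CD} treat stationary Lorentzian metrics. Holzegel and Shao \cite{HS} prove uniqueness for asymptotically anti-de Sitter metrics under a null convexity condition on the boundary. Ionescu and Klainerman \cite{IK} extend Killing fields of Ricci-flat metrics of any signature across strongly pseudoconvex hypersurfaces, and show that extension can fail across null ones.

The evidence that such hypotheses are needed comes from other equations. Without pseudoconvexity, uniqueness fails for linear wave equations with a suitably chosen potential, by Alinhac and Baouendi \cite{AB} in the interior and by Guisset and Shao \cite{GS} at conformal infinity. M\'etivier \cite{Met} designed analytic non-linear systems for which Holmgren's theorem is false. The Einstein equations, however, contain no coefficient that one is free to choose. As far as we know, no counterexample to either version of the problem has been found in any signature.

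The aim of this paper is to answer both questions negatively \emph{whenever the hypersurface has signature $(p,q)$ with $p,q\ge2$}. Uniqueness fails even for the flat model. If $g_0$ is the flat metric on a suitable open set $\cU\subset\R^{p,q}$, we obtain the following in Section~\ref{secmain}:
\begin{enumerate}
\item There is a smooth ambient metric for $g_0$ such that $g(\varrho)-g_0$ vanishes to infinite order at $\varrho=0$, and which is not flat near any point of $\{\varrho=0\}$.
\item There is a Poincar\'e-Einstein metric that agrees with $r^{-2}(dr^2+g_0)$ to infinite order at $r=0$, and does not have constant curvature near any boundary point.
\item There is a smooth Ricci-flat metric on $\R\times\cU$ that equals $\pm dz^2+g_0$ for $z\le0$, and is not flat near any point of $\{z=0\}$.
\end{enumerate}
The case of a Lorentzian hypersurface, which is the one relevant to the AdS/CFT correspondence, is not settled here; see Remark~\ref{lor}.

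Our starting point is the idea of Anderson, Leistner and Nurowski \cite{ALN}, continued in \cite{ALLN}, to look for solutions
\[
g(\varrho)=g_0+h(\varrho)
\]
in which $h$ is nilpotent and has a fixed totally null image. For their generalized pp-waves this makes the Fefferman-Graham equations linear. A single such wave cannot be a counterexample, because Holmgren's theorem applies to it. One can, however, confine it to a slab $\{\varrho\in I\}$ at the cost of an extremely small error. In Section~\ref{secwalker} we let the images of several waves range over one null $2$-plane. The equations then reduce to a scalar equation of the type found by Pleba\'nski \cite{Ple}. Its only non-linear term is a determinant, which vanishes on each single wave and contains no derivatives in the directions of oscillation.

In Section~\ref{secslab} we use this determinant to cancel the error by new waves of higher frequency, and repeat. Absorbing an error into the quadratic interaction of fast oscillations is Nash's idea \cite{Nash}, and improving a step by an inner iteration at fixed frequency goes back to K\"all\'en \cite{Kal}. For the Einstein equations this interaction is known as backreaction \cite{CB,Bur,HL}. Iterations of this kind usually give solutions of low regularity. Here the nilpotent ansatz lets us carry the expansion of each wave so far that the amplitudes decay faster than all powers of the frequencies, and the limit is smooth.

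\section{Nilpotent perturbations of a flat metric and their ambient metrics}\label{secwalker}

\subsection{The ansatz and its Ricci tensor}
Let $p,q\ge2$. On $\R^n$ we use coordinates $(u^1,u^2,v_1,v_2,x^1,\dots,x^{n-4})$ and the flat metric
\begin{equation}\label{flat}
g_0=2\,du^a dv_a+\eta_{\alpha\beta}\,dx^\alpha dx^\beta .
\end{equation}
Here $a,b,c,d\in\{1,2\}$, and $\eta$ is a constant matrix of signature $(p-2,q-2)$. We write $\del_a=\del/\del u^a$, $\del^a=\del/\del v_a$ and $\Delta=\eta^{\alpha\beta}\del_\alpha\del_\beta$. We call a symmetric tensor $h$ \emph{admissible} if
\[
h=h_{ab}\,du^adu^b\qquad\text{and}\qquad\del^ah_{ab}=0.
\]

\begin{lemma}\label{riclem}
If $h$ is admissible, then $g=g_0+h$ is a metric of signature $(p,q)$ with
\[
Ric(g)=-\tfrac12\big(\Delta h_{ab}+2\del_c\del^ch_{ab}-h_{cd}\,\del^c\del^dh_{ab}+\del^ch_{ad}\,\del^dh_{bc}\big)du^adu^b .
\]
With respect to $g$, every admissible tensor is trace free, divergence free and has square zero.
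\end{lemma}

\begin{proof}
The determinant of $g$ equals that of $g_0$, and $g^{-1}=g_0^{-1}-h_{ab}\,\del^a\del^b$. Let the index $\bar a$ refer to $v_a$. Up to symmetry, the non-zero Christoffel symbols are
\begin{gather*}
\Gamma^c_{ab}=-\tfrac12\del^ch_{ab},\quad
\Gamma^\alpha_{ab}=-\tfrac12\eta^{\alpha\beta}\del_\beta h_{ab},\quad
\Gamma^{\bar c}_{a\bar b}=\tfrac12\del^bh_{ac},\quad
\Gamma^{\bar c}_{a\alpha}=\tfrac12\del_\alpha h_{ac},\\
\Gamma^{\bar c}_{ab}=\tfrac12\big(\del_ah_{bc}+\del_bh_{ac}-\del_ch_{ab}+h_{cd}\,\del^dh_{ab}\big).
\end{gather*}
As the determinant is constant, $R_{ij}=\del_k\Gamma^k_{ij}-\Gamma^k_{il}\Gamma^l_{jk}$. Inserting the symbols and using $\del^ah_{ab}=0$ gives the formula.

If $\kappa$ is admissible, the only non-zero components of $\kappa^i{}_j$ are $\kappa^{\bar a}{}_b=\kappa_{ab}$. So its trace and its square vanish. Its divergence is $\del_k\kappa^k{}_i-\frac12\kappa^{kl}\del_ig_{kl}$, and both terms are zero.
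\end{proof}

For functions $\Theta$ and $\Psi$ we put $\Theta^{ab}=\del^a\del^b\Theta$ and
\begin{align*}
H(\Theta)&=\Theta^{22}(du^1)^2-2\Theta^{12}du^1du^2+\Theta^{11}(du^2)^2,\\
B(\Theta,\Psi)&=\tfrac12\big(\Theta^{11}\Psi^{22}+\Theta^{22}\Psi^{11}\big)-\Theta^{12}\Psi^{12}.
\end{align*}
The tensor $H(\Theta)$ is admissible. The form $B$ is the polarization of $\det(\Theta^{ab})$, so it is invariant under rotations of the $v$-plane. We write $\Theta\equiv\Psi$ if $H(\Theta)=H(\Psi)$, that is, if $\Theta-\Psi$ is affine in $v$.

\begin{lemma}\label{potlem}
We have $Ric\big(g_0-2H(\Theta)\big)=2H\big(\tfrac12\Delta\Theta+\del_a\del^a\Theta+B(\Theta,\Theta)\big)$.
\end{lemma}

\begin{proof}
Let $\kappa=H(\Theta)$. With the alternating symbol $\varepsilon_{ab}$ this reads $\kappa_{ab}=\varepsilon_{ac}\varepsilon_{bd}\Theta^{cd}$. Since $\del^a\kappa_{ab}=0$,
\[
\kappa_{cd}\,\del^c\del^d\kappa_{ab}-\del^c\kappa_{ad}\,\del^d\kappa_{bc}
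=\del^c\del^d(\kappa_{ab}\kappa_{cd}-\kappa_{ad}\kappa_{bc})
=\varepsilon_{ac}\varepsilon_{bd}\,\del^c\del^d\det\kappa .
\]
Moreover $\det\kappa=B(\Theta,\Theta)$. Now apply Lemma~\ref{riclem} to $h=-2\kappa$.
\end{proof}

\subsection{The Fefferman-Graham equations}
From now on $\Theta=\Theta(z,u,v)$ depends on one more variable $z$ and is independent of $x$. For a differential operator $A$ in $z$ we define
\begin{equation}\label{P}
\cP(\Theta)=A\Theta+\del_a\del^a\Theta+B(\Theta,\Theta).
\end{equation}
For $A=0$, the equation $\cP(\Theta)=0$ is Pleba\'nski's second heavenly equation.

\begin{theorem}\label{redtheo}
Let $g(z)=g_0-2H(\Theta)$.
\begin{enumerate}
\item Put $z=\varrho$ and $A=-\varrho\,\del_\varrho^2+(\frac n2-1)\del_\varrho$. The metric \eqref{amb} is Ricci-flat if and only if $\cP(\Theta)\equiv0$.
\item Put $A=\pm\frac12\del_z^2$. The metric $\pm dz^2+g(z)$ is Ricci-flat if and only if $\cP(\Theta)\equiv0$.
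\item Both metrics have non-zero curvature wherever $H(\del_z^2\Theta)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let a prime denote $\del_z$. By \cite[(3.17)]{FG}, the components of the Ricci tensor of \eqref{amb} that do not vanish identically are
\begin{align*}
\tilde R_{ij}&=\varrho g''_{ij}-\varrho g^{kl}g'_{ik}g'_{jl}+\tfrac12\varrho g^{kl}g'_{kl}g'_{ij}-(\tfrac n2-1)g'_{ij}-\tfrac12g^{kl}g'_{kl}g_{ij}+R_{ij},\\
\tilde R_{i\varrho}&=\tfrac12g^{kl}(\nabla_kg'_{il}-\nabla_ig'_{kl}),\qquad
\tilde R_{\varrho\varrho}=-\tfrac12g^{kl}g''_{kl}+\tfrac14g^{ij}g^{kl}g'_{ik}g'_{jl},
\end{align*}
where $\nabla$ and $R_{ij}$ belong to $g(\varrho)$. The tensors $g'$ and $g''$ are admissible. By Lemma~\ref{riclem}, all that remains is $\varrho g''-(\frac n2-1)g'+Ric(g)$, and this is $2H(\cP(\Theta))$ by Lemma~\ref{potlem}.

Statement (ii) is Lemma~\ref{potlem} with $z$ counted among the coordinates $x^\alpha$.

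For (iii), the curvature component $R_{zijz}$ of either metric is a non-zero multiple of $g''_{ij}-\frac12g^{kl}g'_{ik}g'_{jl}$. This is \cite[(6.1)]{FG} in the first case and the Riccati equation in the second. The quadratic term vanishes, and $g''=-2H(\del_z^2\Theta)$.
\end{proof}

\begin{example}\label{wave}
Let $\theta\in\R^2$ be a Euclidean unit vector. If $\Theta$ depends on $v$ only through $\theta\cdot v$, then $H(\Theta)$ has its image in a fixed null line and $B(\Theta,\Theta)=0$. The equation in Theorem~\ref{redtheo}(i) is then the linear pp-wave equation of \cite[Theorem 2.1]{ALN}, with an indefinite transversal Laplacian. For a function $\chi(z)$ and $\lambda>0$ consider
\[
\Theta=\Re\Big(\e^{\ii\lambda\theta\cdot u}\sum_{j=0}^N\Big(\frac{\ii}{\lambda}\Big)^{j}\,\frac{(\theta\cdot v)^{j+2}}{(j+2)!}\,A^j\chi\Big).
\]
Applying $\cP$ gives a telescoping sum, and
\[
\cP(\Theta)\equiv\Re\Big(\e^{\ii\lambda\theta\cdot u}\Big(\frac{\ii}{\lambda}\Big)^{N}\frac{(\theta\cdot v)^{N+2}}{(N+2)!}\,A^{N+1}\chi\Big).
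\]
If $\chi$ has compact support and $v$ is bounded, this wave is confined to a slab and solves the equation up to $O(\lambda^{-N})$. These waves are our building blocks.
\end{example}

\section{Solutions supported in a slab}\label{secslab}

Let $\DD$ be the closed unit disc in the $v$-plane. In this section we prove the following result.

\begin{theorem}\label{slabtheo}
Let $A=c_2(z)\del_z^2+c_1(z)\del_z$ with real polynomials $c_1,c_2$. Let $I$ be a compact interval of positive length with midpoint $z_0$, and let $m\in\mathbb N$ and $\gamma>0$. Then there is a smooth real function $\Theta$ on $\R\times\R^2\times\DD$, with each derivative bounded, such that
\begin{enumerate}
\item $\cP(\Theta)\equiv0$,
\item $\Theta=0$ for $z\notin I$, and $\|\Theta\|_{C^m}\le\gamma$,
\item $H(\Theta)\neq0$ at $(z_0,0,v)$ for every $v\in\DD$.
\end{enumerate}
\end{theorem}

Throughout the section, $C$ denotes constants that depend only on $A$ and $I$.

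\subsection{Norms and ridge polynomials}
Let $\cA$ be the algebra of finite sums
\[
f=\sum_{\xi\in\R^2}f_\xi(z,v)\,\e^{\ii\xi\cdot u},
\]
in which $f_\xi$ is a polynomial in $v$ whose coefficients are smooth complex functions of $z$ supported in $I$. We denote by $\deg f$ the degree in $v$, and by $\fr f$ the largest $|\xi|$ that occurs. For $1\le\tau\le2$ we use the Gevrey norm
\[
\|f\|_\tau=\sum_\xi\sum_{j=0}^\infty\frac{\tau^j}{(j!)^4}\,\sup_{I\times\DD}|\del_z^jf_\xi| .
\]
It increases with $\tau$ and is invariant under complex conjugation. For a unit vector $\theta\in\R^2$ let $\del_\theta$ be the derivative with respect to $v$ in the direction $\theta$, and let
\[
J_\theta f(z,u,v)=\int_0^{\theta\cdot v}f(z,u,v-s\theta)\,ds .
\]
Then $\del_\theta J_\theta f=f$, and $J_\theta$ raises the degree by at most one.

\begin{lemma}\label{normlem}
For $f,f'\in\cA$ and $1\le\tau'<\tau\le2$ we have
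\begin{gather*}
\|ff'\|_\tau\le\|f\|_\tau\|f'\|_\tau,\qquad
\|J_\theta f\|_\tau\le\|f\|_\tau,\qquad
\|\del_\theta f\|_\tau\le(\deg f)^2\|f\|_\tau,\\
\|\del_a\del^af\|_\tau\le(\fr f)(\deg f)^2\|f\|_\tau,\qquad
\|Af\|_{\tau'}\le C(\tau-\tau')^{-8}\|f\|_\tau .
\end{gather*}
\end{lemma}

\begin{proof}
The first inequality follows from the Leibniz rule. The second holds because the segment of integration lies in $\DD$ and has length at most $1$. The next two follow from Kellogg's form of Markov's inequality \cite{Kel}: a real polynomial $\varphi$ of degree $d$ satisfies $\sup_\DD|\nabla\varphi|\le d^2\sup_\DD|\varphi|$. For complex $\varphi$ one applies this to $\Re(\e^{\ii s}\varphi)$ for all $s\in\R$. Finally,
\[
\|\del_zf\|_{\tau'}\le\sup_j\big((j+1)^4(\tau'/\tau)^j\big)\|f\|_\tau\le C(\tau-\tau')^{-4}\|f\|_\tau .
\]
We use this twice, and note that multiplication by $c_1$ and $c_2$ is bounded.
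\end{proof}

We also need to write a polynomial in $v$ as a sum of polynomials in one variable, at a cost that is polynomial in the degree. For an integer $D\ge1$ let
\begin{equation}\label{dirs}
\theta_\nu=\big(\cos\tfrac{\pi\nu}D,\ \sin\tfrac{\pi\nu}D\big),\qquad
\omega_\nu=\big(-\sin\tfrac{\pi\nu}D,\ \cos\tfrac{\pi\nu}D\big).
\end{equation}
The decomposition in the next lemma is due to Logan and Shepp \cite{LS}. We include a proof in order to have the bound.

\begin{lemma}\label{ridgelem}
On $\{f\in\cA\mid\deg f<D\}$ there are linear operators $R_1,\dots,R_D$ that act only on the variable $v$, preserve real functions, raise the degree by at most two, and satisfy
\[
\del_{\theta_\nu}R_\nu f=0,\qquad
\sum_{\nu=1}^D\del_{\omega_\nu}^2R_\nu f=f,\qquad
\sum_{\nu=1}^D\|R_\nu f\|_\tau\le D^3\|f\|_\tau .
\]
\end{lemma}

\begin{proof}
Let $\langle\ ,\ \rangle$ be the scalar product of $L^2(\DD,dv/\pi)$. Let $\cV_l$ be the space of polynomials of degree at most $l$ that are orthogonal to all polynomials of degree less than $l$. We use the Chebyshev polynomials $U_l$, given by $U_l(\cos\phi)=\sum_{j=0}^l\e^{\ii(l-2j)\phi}$. They are orthogonal on $[-1,1]$ for the weight $\sqrt{1-s^2}$, with squared norm $\pi/2$, and $|U_l|\le U_l(1)=l+1$ there.

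Fix a unit vector $\omega$. The integral of a polynomial $\psi$ over the chord $\{\omega\cdot v=s\}$ is $\sqrt{1-s^2}\,\tilde\psi(s)$, where $\tilde\psi$ is a polynomial with $\deg\tilde\psi\le\deg\psi$ and $\tilde\psi(1)=2\psi(\omega)$. It follows that $U_l(\omega\cdot v)\in\cV_l$. It also follows that, for $\psi\in\cV_l$, the polynomial $\tilde\psi$ is a multiple of $U_l$. Evaluating at $s=1$ gives
\begin{equation}\label{repro}
\langle\psi,U_l(\omega\cdot v)\rangle=\frac{\psi(\omega)}{l+1}\qquad\text{for }\psi\in\cV_l .
\end{equation}
In particular, $U_l(\omega\cdot v)$ has norm $1$.

We claim that for $l<D$ and $\psi\in\cV_l$,
\begin{equation}\label{quad}
\psi(v)=\frac1D\sum_{\nu=1}^D\psi(\omega_\nu)\,U_l(\omega_\nu\cdot v).
\end{equation}
Indeed, $\psi$ has the parity of $l$, so on the unit circle it is a combination of the functions $\e^{\ii(l-2j)\phi}$ with $0\le j\le l$. Since $\sum_\nu\e^{2\pi\ii j\nu/D}=0$ for $0<|j|<D$, the two sides of \eqref{quad} agree on the circle. Their difference is then an element $(1-|v|^2)\psi_1$ of $\cV_l$. It is orthogonal to $\psi_1$, and so it vanishes.

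Now let $\varphi$ have degree less than $D$, with components $\psi_l\in\cV_l$. By \eqref{quad},
\[
\varphi(v)=\sum_\nu\varphi_\nu(\omega_\nu\cdot v),\qquad\text{where }\ \varphi_\nu=\frac1D\sum_{l\le\deg\varphi}\psi_l(\omega_\nu)\,U_l .
\]
By \eqref{repro} we have $|\psi_l(\omega_\nu)|\le(l+1)\sup_\DD|\varphi|$, and hence $|\varphi_\nu|\le D^2\sup_\DD|\varphi|$ on $[-1,1]$. We set
$R_\nu\varphi(v)=\int_0^{\omega_\nu\cdot v}\!\int_0^s\varphi_\nu(s')\,ds'ds$,
and apply this to each $f_\xi(z,\cdot)$.
\end{proof}

\subsection{The step of the iteration}
For $k\ge2$ we put
\[
d_k=2^{k^2},\qquad\Lambda_k=2^{k^4},\qquad\tau_k=1+\tfrac1k,\qquad\epsilon_k=\exp\big(-(\tfrac{11}{10})^k\big).
\]
Thus $\epsilon_{k+1}=\epsilon_k^{11/10}$, and every positive power of $\epsilon_k$ decays faster than all powers of $d_{k+1}$ and $\Lambda_{k+1}$ grow. Let $I_k$ be the closed interval with midpoint $z_0$ and length $(1-\frac1k)|I|$. We say that $f\in\cA$ is \emph{of type $k$} if it is real, vanishes for $z\notin I_k$, and has $\deg f\le d_k$ and $\fr f\le\Lambda_k$.

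\begin{proposition}\label{step}
The following holds for all $k$ larger than a constant depending only on $A$ and $I$. Let $\Theta$ and $E$ be of type $k$, with
\[
\cP(\Theta)\equiv E,\qquad\|\Theta\|_{\tau_k}\le1,\qquad\|E\|_{\tau_k}\le\epsilon_k .
\]
Then there are $\Psi$ and $E'$ of type $k+1$ with
\[
\cP(\Theta+\Psi)\equiv E',\qquad\|\Psi\|_{\tau_{k+1}}\le\epsilon_k^{3/8},\qquad\|E'\|_{\tau_{k+1}}\le\epsilon_{k+1}.
\]
Moreover, $\Psi^{11}+\Psi^{22}\ge\epsilon_k^{2/5}$ at all points $(z_0,0,v)$.
\end{proposition}

\begin{proof}
\emph{Step 1: Parameters.} We abbreviate $d=d_k$, $\Lambda=\Lambda_k$, $\epsilon=\epsilon_k$, and set
\[
N=2^k,\qquad D=d_{k+1}=2N^2d,\qquad K=D^{10},\qquad\lambda=\tfrac18\Lambda_{k+1},\qquad\sigma=\epsilon^{2/5}.
\]
The new waves will have frequency $\lambda$, amplitude $\sigma$ and the $D$ directions \eqref{dirs}. Since $\lambda/\Lambda\ge2^{4k^3}$, for large $k$ we have
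\begin{equation}\label{large}
\lambda\ge K^8\Lambda,\qquad\epsilon^{1/5}\le K^{-5}.
\end{equation}
For $0\le j\le2N$ let $\|\ \|_{(j)}$ be the norm with parameter $\tau_k-\frac j{2N}(\tau_k-\tau_{k+1})$. Consecutive parameters differ by at least $1/D$.

The linearization of $\cP$ at $\Theta$ is the real operator
\[
L=A+\del_a\del^a+2B(\Theta,\,\cdot\,).
\]
It raises the degree by less than $d$, and the frequency by at most $\Lambda$. Since $B$ contains no $u$-derivatives, for a unit vector $\theta$ and $\ell\in\R$ we have
\begin{equation}\label{conj}
L\big(\e^{\ii\ell\theta\cdot u}f\big)=\e^{\ii\ell\theta\cdot u}\big(\ii\ell\,\del_\theta f+Lf\big).
\end{equation}
By Lemma~\ref{normlem}, for large $k$ and all $f,f'$ of degree at most $D$,
\begin{equation}\label{costs}
\begin{gathered}
\|\del_{\omega_\nu}^2f\|_{(j)}\le K\|f\|_{(j)},\qquad
\|B(f,f')\|_{(j)}\le K\|f\|_{(j)}\|f'\|_{(j)},\\
\|Lf\|_{(j+1)}\le K\Lambda\|f\|_{(j)}\qquad\text{if }\fr f\le D\Lambda .
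\end{gathered}
\end{equation}

Finally, we choose a real function $\chi(z)$ that equals $1$ on $I_k$ and is supported in $I_{k+1}$. By rescaling a fixed step function of Gevrey class $2$ we can achieve $|\del_z^j\chi|\le C(Ck^2)^j(j!)^2$. Then $\|\chi\|_2\le C\e^{Ck}\le D$ for large $k$.

\smallskip
\emph{Step 2: The profiles of the waves.} For $\nu=1,\dots,D$ let $f_\nu^0=\frac12\chi\,(\theta_\nu\cdot v)^2$. For $j=1,\dots,N$ we define recursively
\begin{equation}\label{rec}
\begin{aligned}
y_\nu^j&=\frac{\ii}{\lambda}\,J_{\theta_\nu}Lf_\nu^{j-1},\\
S^j&=\frac{\delta_{j1}}{2\sigma^2}\,E+\sum_{\nu=1}^D\Big(\Re\,\del_{\omega_\nu}^2y_\nu^j+\sum_{0<i<j}B\big(f_\nu^i,\bar f_\nu^{\,j-i}\big)\Big),\\
f_\nu^j&=y_\nu^j-R_\nu S^j .
\end{aligned}
\end{equation}
Here $j$ is a label and $\delta_{j1}$ is the Kronecker symbol. Each $S^j$ is real. By induction, $\deg S^j\le jd<D$, so that $R_\nu S^j$ is defined, and $\deg f_\nu^j\le jd+2$ and $\fr f_\nu^j\le j\Lambda$. All these functions vanish for $z\notin I_{k+1}$.

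We claim that
\begin{equation}\label{outside}
\text{for $z\notin I_k$, the function $f_\nu^j$ depends only on $z$ and $\theta_\nu\cdot v$.}
\end{equation}
This is clear for $j=0$. On the open set $\{z\notin I_k\}$ we have $\Theta=E=0$, so there $L$ and $J_{\theta_\nu}$ preserve functions of this kind. Moreover, $\del_{\omega_\nu}$ annihilates them and $B$ vanishes on any two of them. Hence, inductively, $S^j=0$ and $f^j_\nu=y_\nu^j$ on this set, which proves \eqref{outside}. In other words, where they are cut off, the new waves are the linear waves of Example~\ref{wave}.

Next we estimate $s_j=\sum_\nu\|f_\nu^j\|_{(j)}$. We have $s_0\le D^2\le K$. From \eqref{large} and \eqref{costs} we get $\sum_\nu\|y^j_\nu\|_{(j)}\le K^{-7}s_{j-1}$ and $\|\sigma^{-2}E\|_{(0)}\le K^{-5}$. Together with Lemma~\ref{ridgelem} this gives
\[
s_j\le2K^{-5}s_{j-1}+\delta_{j1}K^{-4}+K^2\sum_{0<i<j}s_is_{j-i}.
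\]
It follows that
\begin{equation}\label{decay}
s_j\le2^{-j}K^{-3}\qquad\text{for }1\le j\le N .
\end{equation}
Indeed, $s_1\le3K^{-4}$, and for $j\ge2$ the induction hypothesis bounds $s_j$ by $2^{-j}K^{-3}(4K^{-5}+NK^{-1})$.

We set $f_\nu=\sum_{j=0}^Nf_\nu^j$ and $f_{\nu+D}=\bar f_\nu$. Since $\theta_{\nu+D}=-\theta_\nu$, the function
\[
W=\sigma\sum_{\nu=1}^{2D}\e^{\ii\lambda\theta_\nu\cdot u}f_\nu
\]
is real. By \eqref{decay}, $\sum_{\nu=1}^{2D}\|f_\nu\|_{(N)}\le4K$, and so $\|W\|_{(N)}\le4K\sigma$.

Because $\del_{\theta_\nu}R_\nu=0$, the recursion gives $\ii\lambda\del_{\theta_\nu}f_\nu^j=-Lf_\nu^{j-1}$ for $j\ge1$. Also, $\del_{\theta_\nu}f_\nu^0$ is affine in $v$. Hence \eqref{conj} yields
\begin{equation}\label{E1}
LW\equiv E_1:=2\sigma\Re\sum_{\nu=1}^D\e^{\ii\lambda\theta_\nu\cdot u}Lf_\nu^N,\qquad\|E_1\|_{\tau_{k+1}}\le\Lambda\,2^{-N}.
\end{equation}

\smallskip
\emph{Step 3: The resonant interaction cancels $E$.} We split $B(W,W)=Q_0+Q_1$, where
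\[
Q_0=2\sigma^2\sum_{\nu=1}^DB(f_\nu,\bar f_\nu),\qquad
Q_1=\sigma^2\sum_{\theta_\mu+\theta_\nu\neq0}\e^{\ii\lambda(\theta_\mu+\theta_\nu)\cdot u}B(f_\mu,f_\nu).
\]
In the second sum $\mu$ and $\nu$ run from $1$ to $2D$. Both $Q_0$ and $Q_1$ are real. For $0\le j\le N$ consider
\[
T^j=\sum_{\nu=1}^D\sum_{i=0}^jB\big(f_\nu^i,\bar f_\nu^{\,j-i}\big).
\]
By the rotation invariance of $B$ we have $2B(f_\nu^0,f)=\chi\,\del_{\omega_\nu}^2f$. Thus $T^0=0$, and for $j\ge1$ the terms with $i=0$ and $i=j$ add up to $\chi\sum_\nu\Re\,\del_{\omega_\nu}^2f_\nu^j$. By \eqref{outside} the last sum vanishes for $z\notin I_k$, so the factor $\chi$ can be omitted. Since $\sum_\nu\del_{\omega_\nu}^2R_\nu S^j=S^j$, we obtain
\[
T^j=-S^j+\sum_{\nu=1}^D\Big(\Re\,\del_{\omega_\nu}^2y_\nu^j+\sum_{0<i<j}B\big(f_\nu^i,\bar f_\nu^{\,j-i}\big)\Big)=-\frac{\delta_{j1}}{2\sigma^2}\,E .
\]
Therefore
\begin{equation}\label{E2}
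E_2:=E+Q_0=2\sigma^2\sum_{\nu=1}^D\ \sum_{\substack{1\le i,j\le N\\ i+j>N}}B\big(f_\nu^i,\bar f_\nu^{\,j}\big),\qquad\|E_2\|_{\tau_{k+1}}\le2^{-N},
\end{equation}
where the bound follows from \eqref{costs} and \eqref{decay}.

\smallskip
\emph{Step 4: The non-resonant interaction.} For each pair $(\mu,\nu)$ in $Q_1$ write $\lambda(\theta_\mu+\theta_\nu)=\ell\theta$ with $\ell>0$ and $|\theta|=1$. Then
\[
2\lambda\ \ge\ \ell\ \ge\ 2\lambda\sin\tfrac{\pi}{2D}\ \ge\ 2\lambda/D\ \ge\ K^7\Lambda .
\]
We define
\[
Y_{\mu\nu}^0=\frac{\ii}{\ell}\,J_\theta B(f_\mu,f_\nu),\qquad
Y_{\mu\nu}^j=\frac{\ii}{\ell}\,J_\theta LY_{\mu\nu}^{j-1}\quad\text{for }1\le j\le N-1 .
\]
These functions have degree at most $3Nd$ and frequency at most $3N\Lambda$, so \eqref{costs} applies to them. We get $\sum_{\mu,\nu}\|Y^0_{\mu\nu}\|_{(N)}\le K^{-7}\cdot K(4K)^2\le\frac12$, and each further step multiplies the bound by at most $K^{-6}$. Hence $\sum_{\mu,\nu}\|Y_{\mu\nu}^j\|_{(N+j)}\le2^{-j-1}$. The function
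\[
Y=\sigma^2\Re\sum_{\mu,\nu}\sum_{j=0}^{N-1}\e^{\ii\lambda(\theta_\mu+\theta_\nu)\cdot u}\,Y_{\mu\nu}^j
\]
therefore satisfies $\|Y\|_{\tau_{k+1}}\le\sigma^2$. By \eqref{conj} the sum for $LY$ telescopes, and
\begin{equation}\label{E3}
\begin{gathered}
E_3:=LY+Q_1=\sigma^2\Re\sum_{\mu,\nu}\e^{\ii\lambda(\theta_\mu+\theta_\nu)\cdot u}\,LY_{\mu\nu}^{N-1},\\
\|E_3\|_{\tau_{k+1}}\le K\Lambda\,2^{-N}.
\end{gathered}
\end{equation}

\smallskip
\emph{Step 5: Conclusion.} Let $\Psi=W+Y$. From $\cP(\Theta+\Psi)=\cP(\Theta)+L\Psi+B(\Psi,\Psi)$ we get
\[
\cP(\Theta+\Psi)\equiv E':=E_1+E_2+E_3+2B(W,Y)+B(Y,Y).
\]
The functions $\Psi$ and $E'$ are real and vanish for $z\notin I_{k+1}$. Their degrees are at most $6Nd\le d_{k+1}$, and their frequencies are at most $4\lambda+6N\Lambda\le\Lambda_{k+1}$. So they are of type $k+1$. By \eqref{E1}, \eqref{E2} and \eqref{E3},
\[
\|E'\|_{\tau_{k+1}}\le3K\Lambda\,2^{-2^k}+9K^2\epsilon^{6/5},\qquad\|\Psi\|_{\tau_{k+1}}\le5K\epsilon^{2/5}.
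\]
Now $\log(K\Lambda)$ is polynomial in $k$, whereas $\log(1/\epsilon)=(\frac{11}{10})^k$. For large $k$ the right-hand sides are thus at most $\epsilon^{11/10}$ and $\epsilon^{3/8}$, respectively.

Finally, at $(z_0,0,v)$ the terms $f_\nu^0$ contribute $2D\sigma$ to $\Psi^{11}+\Psi^{22}$. By \eqref{decay} and Lemma~\ref{normlem}, all other terms together contribute at most $2D^4(2\sigma K^{-3}+\sigma^2)\le\sigma$ in absolute value. This proves the last statement.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{slabtheo}]
Take $k_0$ so large that Proposition~\ref{step} holds for $k\ge k_0$ and that $\sum_{k\ge k_0}\epsilon_k^{3/8}\le1$. Starting from $\Theta_{k_0}=0$ with error zero, the proposition gives functions $\Psi_k$, for $k\ge k_0$, such that $\Theta_{k+1}=\Theta_k+\Psi_k$ again satisfies its hypotheses. By the definition of the norm and Lemma~\ref{normlem}, every derivative of $\Psi_k$ of order $j$ is bounded by
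\[
(j!)^4\,\Lambda_{k+1}^{j}\,d_{k+1}^{2j}\,\epsilon_k^{3/8}.
\]
For each $j$ this is summable in $k$. Hence $\Theta=\sum_{k\ge k_0}\Psi_k$ converges uniformly with all derivatives. It vanishes for $z\notin I$, and its $C^m$-norm is at most $\gamma$ if $k_0$ is large.

The components of $H(\cP(\Theta_k))$ are bounded by $d_k^4\epsilon_k$, which tends to zero. Thus $\cP(\Theta)\equiv0$.

At $(z_0,0,v)$ we have
\[
\Theta^{11}+\Theta^{22}\ \ge\ \epsilon_{k_0}^{2/5}-\sum_{k>k_0}2d_{k+1}^4\,\epsilon_k^{3/8}.
\]
For large $k_0$ the sum is at most twice its first term, that is, at most $4d_{k_0+2}^4\,\epsilon_{k_0}^{33/80}$. Since $\frac{33}{80}>\frac25$, the right-hand side is positive for large $k_0$.
\end{proof}

\section{Non-flat Einstein metrics with flat data}\label{secmain}

\subsection{Slabs accumulating at a hypersurface}
Solutions supported in disjoint slabs do not interact, so they can be added.

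\begin{lemma}\label{acclem}
Let $A$ be as in Theorem~\ref{slabtheo}. There is a smooth solution of $\cP(\Theta)\equiv0$ on $\R\times\R^2\times\DD$ that vanishes for $z\le0$, and such that every point $(0,u,v)$ is a limit of points with $H(\del_z^2\Theta)\ne0$. The same holds with $z\ge0$ in place of $z\le0$.
\end{lemma}

\begin{proof}
Let $(u_l)_{l\ge1}$ be a dense sequence in $\R^2$. Let $\Theta_l$ be given by Theorem~\ref{slabtheo} for $I=[4^{-l},2\cdot4^{-l}]$, $m=l$ and $\gamma=2^{-l}$. The series
\[
\Theta(z,u,v)=\sum_{l\ge1}\Theta_l(z,u-u_l,v)
\]
converges uniformly with all derivatives. Its terms have disjoint supports, and $\cP$ commutes with translations in $u$. Hence $\cP(\Theta)\equiv0$.

For each $v$, the tensor $H(\Theta_l)(z,0,v)$ is a non-zero function of $z$ with compact support. So its second derivative is non-zero at some $z_l\in[4^{-l},2\cdot4^{-l}]$. The points $(z_l,u_l,v)$ accumulate at $(0,u,v)$ for every $u$. For the other side we use the reflected intervals.
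\end{proof}

\subsection{Ambient and Poincar\'e-Einstein metrics}
Let $\cU=\{|v|<1\}\subset\R^n$, equipped with the flat metric $g_0$ in \eqref{flat}. It has the flat ambient metric $2\,dt\,d(\varrho t)+t^2g_0$.

\begin{theorem}\label{ambtheo}
Let $p,q\ge2$. There is a smooth family $h(\varrho)$, $\varrho\in\R$, of symmetric tensors on $\cU$, vanishing for $\varrho\ge0$, such that
\[
\tilde g=2\,dt\,d(\varrho t)+t^2\big(g_0+h(\varrho)\big)
\]
is Ricci-flat and is not flat in any neighbourhood of any point of $\{\varrho=0\}$. The same holds with $\varrho\le0$ in place of $\varrho\ge0$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{acclem} to the operator $A$ of Theorem~\ref{redtheo}(i), and put $h=-2H(\Theta)$. The claims are parts (i) and (iii) of Theorem~\ref{redtheo}.
\end{proof}

Since $h$ is smooth and vanishes on one side, it vanishes to infinite order at $\varrho=0$. Passing to the metric \eqref{pe} we obtain:

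\begin{corollary}
Let $p,q\ge2$. On $(0,\infty)\times\cU$ there is a metric $g_+$ with $Ric(g_+)=-ng_+$ such that $r^2g_+$ extends smoothly to $r=0$ and agrees there with $dr^2+g_0$ to infinite order, but $g_+$ does not have constant curvature near any boundary point. In particular, $g_+$ and $r^{-2}(dr^2+g_0)$ have the same Fefferman-Graham expansion and are not isometric near any boundary point.
\end{corollary}

\subsection{Ricci-flat metrics}
The interior version of the problem is answered in the same way.

\begin{theorem}\label{rictheo}
Let $p,q\ge2$, and choose a sign. On $\R\times\cU$ there is a smooth Ricci-flat metric
\[
G=\pm dz^2+g_0+h(z)
\]
with $h(z)=0$ for $z\le0$ that is not flat in any neighbourhood of any point of $\{z=0\}$. There is also a non-flat, smooth, Ricci-flat metric of this form with $h(z)=0$ for $z\notin[0,1]$.
\end{theorem}

\begin{proof}
Let $A=\pm\frac12\del_z^2$. We take $\Theta$ from Lemma~\ref{acclem} for the first statement and from Theorem~\ref{slabtheo} for the second. Then we put $h=-2H(\Theta)$ and apply parts (ii) and (iii) of Theorem~\ref{redtheo}.
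\end{proof}

The hypersurface $\{z=0\}$ is non-null and totally geodesic. The next corollary thus shows that, in the extension theorem of \cite{IK}, strong pseudoconvexity cannot be replaced by the assumption that the hypersurface is non-characteristic.

\begin{corollary}
Let $G$ be the first metric in Theorem~\ref{rictheo}, and let $o\in\{z=0\}$. There is a Killing field of $G$ on $\{z<0\}$ that does not extend as a Killing field to any neighbourhood of $o$.
\end{corollary}

\begin{proof}
Otherwise a basis of the Killing fields of the flat side would extend to a common connected neighbourhood of $o$. There $G$ would have the maximal number of Killing fields and hence constant curvature. Being Ricci-flat, it would be flat.
\end{proof}

\subsection{Remarks on holonomy and on the signature}

\begin{remark}
For the metric in Theorem~\ref{ambtheo}, the curvature and all its derivatives vanish along $\{\varrho=0\}$. So its infinitesimal holonomy is trivial at these points, as is the conformal holonomy of $g_0$, while its local holonomy is not. In odd dimensions, Graham and Willse \cite{GW} extend parallel tractors to ambient tensors that are parallel to infinite order, and exactly parallel in the analytic case. Our example shows that for the exact statement it is not enough that $g_0$ is analytic and that the ambient metric is smooth and Ricci-flat.
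\end{remark}

\begin{remark}[Lorentzian signature]\label{lor}
The construction needs a totally null $2$-plane tangent to the hypersurface. This is what makes waves with different directions $\theta_\nu$ available, and what keeps their phases $\theta_\nu\cdot u$ exactly null for all the metrics in the iteration. With a single null line the determinant in \eqref{P} disappears, and one is left with the linear equation of Example~\ref{wave}. Our method therefore gives no information about Lorentzian hypersurfaces. In particular, it does not decide whether the convexity condition of \cite{HS} is necessary.
\end{remark}

\end{document}
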